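\documentclass{article}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathtools}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Assumption}[Theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}
\title{Periodic solutions to the Kapchinskij--Vladimirskij equations:\\
uniqueness and the ninety degree rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the singular Lagrangian system which governs the envelope of a charged beam in an arbitrary periodic focusing lattice. In the first part we prove the conjecture, stated by Lund, Chilton and Lee, that for zero-current phase advances below $180^\circ$ there is exactly one periodic solution, in each of the four usual parameterizations of the beam. In the second part we prove the empirical ninety degree rule: if the phase advances do not exceed $90^\circ$, this solution is linearly stable for every current. Both thresholds are optimal. For three-dimensional bunches the rule fails, and the optimal threshold is $\arccos(1/3)$. The proofs rest on a computation of the Morse index of every periodic solution.
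\end{abstract}

\section{Introduction}

The semi-axes $r_1,r_2$ of the cross-section of a charged beam in a linear focusing channel obey the Kapchinskij--Vladimirskij equations
\begin{equation}\label{eq:kv}
r_j''+\kappa_j(t)\,r_j=\frac{\eps_j^2}{r_j^3}+\frac{2Q}{r_1+r_2},\qquad r_j>0,\quad j=1,2.
\end{equation}
Here $t$ is the coordinate along the channel, the \emph{perveance} $Q\ge 0$ is proportional to the current, and the constants $\eps_j\ge0$ are the \emph{emittances}. The coefficients $\kappa_j\in L^\infty(\RR)$, which describe the focusing \emph{lattice}, are $T$-periodic and may change sign. The system has the Lagrangian
\begin{equation}\label{eq:lag}
\mathcal L(t,r,r')=\frac12\sum_{j=1}^2\Bigl(r_j'^2-\kappa_j(t)r_j^2-\frac{\eps_j^2}{r_j^2}\Bigr)+2Q\log(r_1+r_2).
\end{equation}
It was derived in 1959 \cite{KaVl59}, was shown in \cite{Sa71} to describe the second moments of more general beams, and is a basic tool in the design of high-intensity accelerators (see \cite{DaQi01,LuBu04,Re08}).

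A $T$-periodic solution of \eqref{eq:kv} is called \emph{matched}. The strength of the lattice is measured by the \emph{zero-current phase advances} $\sigma_{0j}$, that is, the mean rotation angles per period of the Hill equations $x''+\kappa_jx=0$ (see Definition~\ref{def:phase}). The condition $0<\sigma_{0j}<\pi$ says that these equations lie in their first stability zone. A matched solution has its own \emph{depressed phase advances}
\begin{equation}\label{eq:sigma}
\sigma_j=\eps_j\int_0^T\frac{dt}{r_j^2}.
\end{equation}

Two properties of \eqref{eq:kv} are routinely relied upon. The first is that there is exactly one matched solution, whether the beam is specified by its perveance and emittances or some of these data are replaced by depressed phase advances. Lund, Chilton and Lee \cite[Section~II and Table~I]{LuChLe06} state this as a conjecture, for four parameterizations, and report numerical evidence for simple lattices with $\sigma_{0j}<\pi$. The second is the \emph{ninety degree rule}: the matched solution is linearly stable, whatever the current, if $\sigma_{0j}\le\pi/2$. It goes back to the computations of Hofmann, Laslett, Smith and Haber \cite{HoLaSmHa83} and of Struckmeier and Reiser \cite{StRe84}, and it has become a standard design criterion \cite{HoBo17,Re08}. It is supported by averaging, by numerical surveys of particular lattices, and by exact calculations for thin lenses at zero emittance \cite{LuBu04}. A discussion in terms of Krein signatures is given in \cite{ChChQi19}.

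Rigorous work has concentrated on the scalar equation obtained for round beams. Existence theorems can be found in \cite{BoSo06,GaZa14} and in the monograph \cite{To15}. For the Brillouin equation $x''+b(1+\cos t)x=1/x$, uniqueness and linear stability are obtained in \cite{To00} under a smallness condition on $b$. Positivity of the Green function is a well-established route to existence for singular equations and systems \cite{ChToZh07,To03}, but it gives neither uniqueness nor stability. We know of no proof of either of the two properties above for general lattices and currents.

\medbreak
In the first part of the paper we prove the conjecture of \cite{LuChLe06}. By a \emph{matched beam} we mean a choice of $Q,\eps_1,\eps_2\ge0$ together with a $T$-periodic solution of \eqref{eq:kv}. The four cases are numbered as in \cite{LuChLe06}.

\begin{Theorem}\label{thmain}
Assume that $0<\sigma_{0j}<\pi$ for $j=1,2$. Then each of the following sets of data is realized by exactly one matched beam:
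\begin{enumerate}
\item[(0)] $Q\ge0$ and $\eps_1,\eps_2\ge0$, with $Q+\eps_j>0$ for $j=1,2$;
\item[(1)] $Q>0$ and both phase advances $\sigma_j\in[0,\sigma_{0j})$;
\item[(2)] $\eps_1,\eps_2>0$ and one phase advance $\sigma_j\in(0,\sigma_{0j}]$;
\item[(3)] both phase advances $\sigma_j\in(0,\sigma_{0j})$ and one emittance $\eps_j>0$.
\end{enumerate}
\end{Theorem}

No symmetry, sign or smallness condition is imposed on the lattice, and the bound $\pi$ cannot be raised (Remark~\ref{rem:nonunique}).

The proof uses the action functional of \eqref{eq:lag}. This functional is unbounded in both directions, and its critical points are not explicit. Nevertheless, we show that \emph{every} critical point is nondegenerate and has Morse index two. Since the singularities keep the solutions in a compact set, they can then be counted by continuation to $Q=0$. To find the index, we measure perturbations relative to the unknown solution. This eliminates $\kappa_j$ and splits the second variation into two scalar forms and a nonnegative coupling term. The main step is a spectral inequality for the scalar forms, Theorem~\ref{thm:gap}. At zero emittance, it is a version of the infinitesimal logarithmic Brunn--Minkowski inequality in the plane \cite{BLYZ12,KoMi22}.

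\medbreak
The second part deals with stability. We call a matched solution \emph{linearly stable} if all solutions of the linearized system are bounded on $\RR$, and \emph{exponentially unstable} if it has a Floquet multiplier of modulus greater than one.

\begin{Theorem}\label{thmain2}
If $0<\sigma_{0j}\le\pi/2$ for $j=1,2$, then the matched solution of \eqref{eq:kv} is linearly stable for all $Q>0$ and $\eps_1,\eps_2\ge0$. For every $\sigma_0\in(\pi/2,\pi)$, instead, there is a smooth lattice with $\sigma_{01}=\sigma_{02}=\sigma_0$ whose matched solution is exponentially unstable for some $Q,\eps_1,\eps_2>0$.
\end{Theorem}

The stability assertion follows by applying the same spectral inequality on two periods. The ninety degree rule is also used for bunched beams, whose envelope has three semi-axes \cite{HoBo17,Qi18}. We show in Theorem~\ref{thm:bunch} that in this case it does not hold for all lattices: the exact threshold is $\arccos(1/3)\approx70.5^\circ$. All these statements concern the envelope equations. They do not exclude the other collective instabilities of the underlying Vlasov equation \cite{HoLaSmHa83}.

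Section~\ref{sec2} collects the linear tools and states two spectral inequalities, which are proved in the Appendix. Section~\ref{sec3} contains the proof of Theorem~\ref{thmain}. Theorem~\ref{thmain2} and its three-dimensional counterpart are proved in Section~\ref{sec4}.

\section{The linear setting}\label{sec2}

We denote by $H^1_T$ the space of real $T$-periodic functions in $H^1_{\rm loc}(\RR)$. A quadratic form and its symmetric bilinear form are denoted by the same letter. In this section $\kappa\in L^\infty(\RR)$ is $T$-periodic. The following definition is that of Courant and Snyder \cite{CoSn58}.

\begin{Definition}\label{def:phase}
The coefficient $\kappa$ has \emph{phase advance} $\sigma_0>0$ if there is a positive $T$-periodic function $w$ such that
\[
w''+\kappa w=w^{-3},\qquad \sigma_0=\int_0^Tw^{-2}\,dt .
\]
\end{Definition}

\noindent
With $\phi(t)=\int_0^tw^{-2}$, the solutions of $x''+\kappa x=0$ are then $c_1w\sin(\phi+c_2)$. A nontrivial solution thus has $N\sigma_0/\pi+O(1)$ zeros in $[0,NT]$, so $\sigma_0$ is determined by $\kappa$. The monodromy matrix has trace $2\cos\sigma_0$. Conversely, if the trace lies in $(-2,2)$, then $w$ exists: it is the modulus of a suitably normalized complex Floquet solution.

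We shall use Jacobi's substitution repeatedly. If $r\in W^{2,\infty}(\RR)$ is positive and $T$-periodic and $x=ru$, then
\begin{equation}\label{eq:jacobi0}
r(x''+\kappa x)=(r^2u')'+r(r''+\kappa r)u .
\end{equation}
If $u\in H^1(t_0,t_0+T;\CC)$ and $|u(t_0)|=|u(t_0+T)|$, an integration by parts gives
\begin{equation}\label{eq:jacobi}
\int_{t_0}^{t_0+T}\bigl(|x'|^2-\kappa|x|^2\bigr)\,dt=\int_{t_0}^{t_0+T}\bigl(r^2|u'|^2-r(r''+\kappa r)|u|^2\bigr)\,dt .
\end{equation}
The next proposition gathers three classical facts.

\begin{Proposition}\label{pro:hill}
Let $\kappa$ have phase advance $\sigma_0\le\pi$.
\begin{enumerate}
\item If $x\in H^1(t_0,t_0+T;\CC)$ and $x(t_0+T)=e^{i\theta}x(t_0)$ with $\sigma_0\le|\theta|\le\pi$, then the left-hand side of \eqref{eq:jacobi} is nonnegative.
\item If $\sigma_0<\pi$, the $T$-periodic problem for $x''+\kappa x=f$ has a continuous, strictly positive Green function on $[0,T]^2$.
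\item If $\sigma_0<\pi$ and $\eps>0$, the only positive $T$-periodic solution of $r''+\kappa r=\eps^2r^{-3}$ is $\sqrt\eps\,w$.
\end{enumerate}
\end{Proposition}

\begin{proof}
1. Write $x=w\,z(\phi)$. By \eqref{eq:jacobi}, the integral equals $\int(|z_\phi|^2-|z|^2)\,d\phi$ over an interval of length $\sigma_0$. The frequencies in the Fourier expansion of $z$ are $(\theta+2\pi n)/\sigma_0$, $n\in\ZZ$, and all have modulus at least one.

2. By \eqref{eq:jacobi0}, the equation becomes $z_{\phi\phi}+z=w^3f$. Hence the Green function is
\[
G(t,\tau)=w(t)w(\tau)\,\frac{\cos\bigl(|\phi(t)-\phi(\tau)|-\sigma_0/2\bigr)}{2\sin(\sigma_0/2)}>0 .
\]

3. The function $z=r/w$ solves $z_{\phi\phi}+z=\eps^2z^{-3}$, so that
\[
(z^2)_{\phi\phi}+4z^2=2(z_\phi^2+z^2+\eps^2z^{-2})
\]
is constant. As $z^2$ has period $\sigma_0<\pi$, it is constant, and then $z^2=\eps$.
\end{proof}

\noindent
Morse indices will be computed by means of an elementary observation.

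\begin{Lemma}\label{lem:index}
Let a real quadratic form $B$ be negative definite on a subspace of dimension $d$ and positive definite on a subspace of codimension $d$. Then $B$ has index $d$ and trivial kernel. If $d=1$ and $B(e)<0$, then
\begin{equation}\label{eq:rcs}
B(u)\ge\frac{B(u,e)^2}{B(e)}\qquad\text{for every }u .
\end{equation}
\end{Lemma}

\begin{proof}
Every subspace of dimension $d+1$ contains a vector on which $B$ is positive. This gives the index. It also excludes a nonzero vector in the kernel, which could be added to the negative subspace. For the same reason, when $d=1$ the form is nonnegative on the vectors $B$-orthogonal to $e$. Applying this to $u-eB(u,e)/B(e)$ gives \eqref{eq:rcs}.
\end{proof}

\noindent
When $Q>0$, each component of a matched solution satisfies the following hypothesis.

\begin{Assumption}\label{ass:r}
The coefficient $\kappa$ has phase advance $\sigma_0\le\pi$, and $r\in W^{2,\infty}(\RR)$ is a positive $T$-periodic function such that
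\[
r(r''+\kappa r)=\eps^2r^{-2}+\mu ,
\]
where $\eps\ge0$ is a constant and $\mu$ is continuous and strictly positive.
\end{Assumption}

\noindent
With such a function we associate
\begin{equation}\label{eq:s}
s=\int_0^t r^{-2},\qquad \ell=\int_0^Tr^{-2},\qquad V(s)=r(t)^2\mu(t),
\end{equation}
and we write a dot for $d/ds$. The function $V$ is continuous, positive and $\ell$-periodic. By \eqref{eq:jacobi0}, the substitution $x=ru$ turns $x''+\kappa x=0$ into
\begin{equation}\label{eq:bare}
\ddot u+(\eps^2+V)u=0 .
\end{equation}
We can now state the two inequalities on which the paper rests.

\begin{Theorem}\label{thm:gap}
Under Assumption~\ref{ass:r}, the form
\begin{equation}\label{eq:B}
B(u)=\int_0^T\bigl(r^2u'^2-(4\eps^2r^{-2}+2\mu)u^2\bigr)\,dt,\qquad u\in H^1_T,
\end{equation}
has the following properties.
\begin{enumerate}
\item $B(u)>0$ for every $u\ne0$ such that $B(u,1)=0$.
\item There is $X\in H^1_T$, with $X>0$ and $2\eps^2X\le1$, such that
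\[
B(X,v)=-\int_0^Tr^{-2}v\,dt\qquad\text{for every }v\in H^1_T .
\]
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{thm:gap3}
Let Assumption~\ref{ass:r} hold with $\sigma_0\le\arccos(1/3)$. Then, for every $t_0\in\RR$ and every nonzero real $u\in H^1_0(t_0,t_0+T)$,
\[
\int_{t_0}^{t_0+T}\bigl(r^2u'^2-(4\eps^2r^{-2}+3\mu)u^2\bigr)\,dt>0 .
\]
\end{Theorem}

\begin{Remark}\label{rem:bm}
Take $\kappa\equiv1$, $T=\pi$ and $\eps=0$. Then $r$ is the support function of an origin-symmetric planar convex body, and $\mu\,dt$ is twice its cone-volume measure. In this case the first assertion of Theorem~\ref{thm:gap} is the infinitesimal form, described in \cite{KoMi22}, of the logarithmic Brunn--Minkowski inequality of B\"or\"oczky, Lutwak, Yang and Zhang \cite{BLYZ12}. The case $\eps>0$ does not follow by absorbing $\eps^2r^{-2}$ into $\mu$. That would give the weight $2\eps^2r^{-2}+2\mu$, whereas we need $4\eps^2r^{-2}+2\mu$.
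\end{Remark}

\section{The matching problem: existence and uniqueness}\label{sec3}

In this section we prove Theorem~\ref{thmain}, so we assume that $0<\sigma_{0j}<\pi$. We compute the Morse index in Section~\ref{sec3.1}, settle case (0) in Section~\ref{sec3.2}, and deduce the other cases in Section~\ref{sec3.3}. The parameters range in the convex set
\[
\mathcal P=\bigl\{(Q,\eps_1,\eps_2)\in[0,+\infty)^3:\ Q+\eps_j>0\text{ for }j=1,2\bigr\}.
\]
Here and in Section~\ref{sec4}, integrals without limits are taken over $[0,T]$ with respect to $t$.

\subsection{The action functional and its Morse index}\label{sec3.1}

Matched solutions are the critical points of $I(r)=\int\mathcal L(t,r,r')$ on the open subset of $(H^1_T)^2$ consisting of pairs of positive functions. At a matched solution $r$, the second variation is
\[
I''(r)[\xi,\xi]=\sum_j\int\Bigl(\xi_j'^2-\kappa_j\xi_j^2-\frac{3\eps_j^2}{r_j^4}\xi_j^2\Bigr)-2Q\int\Bigl(\frac{\xi_1+\xi_2}{r_1+r_2}\Bigr)^2 .
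\]
Its kernel consists of the $T$-periodic solutions of the linearized system. Set
\[
\mu_j=\frac{2Qr_j}{r_1+r_2},\qquad \gamma=\frac{2Qr_1r_2}{(r_1+r_2)^2},
\]
so that $r_j(r_j''+\kappa_jr_j)=\eps_j^2r_j^{-2}+\mu_j$. We denote by $\ell_j$, $V_j$ and $B_j$ the objects \eqref{eq:s} and \eqref{eq:B} associated with $r_j,\eps_j,\mu_j$.

Let $H(u)=I''(r)[\xi,\xi]$, where $\xi_j=r_ju_j$. By \eqref{eq:jacobi},
\begin{equation}\label{eq:H1}
H(u)=\sum_j\int\bigl(r_j^2u_j'^2-(4\eps_j^2r_j^{-2}+\mu_j)u_j^2\bigr)-2Q\int\Bigl(\frac{r_1u_1+r_2u_2}{r_1+r_2}\Bigr)^2 .
\end{equation}
For $a+b=1$ we have $(au_1+bu_2)^2=au_1^2+bu_2^2-ab(u_1-u_2)^2$. Therefore
\begin{equation}\label{eq:H2}
H(u)=B_1(u_1)+B_2(u_2)+\int\gamma\,(u_1-u_2)^2 .
\end{equation}

\begin{Proposition}\label{pro:morse}
Let $r$ be a matched solution with parameters in $\mathcal P$. Then $H$ is negative definite on the constant pairs, and positive definite on the subspace of codimension two
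\[
Y=\{u\in(H^1_T)^2:\ B_1(u_1,1)=B_2(u_2,1)=0\}.
\]
In particular, $r$ is nondegenerate and has Morse index two.
\end{Proposition}

\begin{proof}
Negativity follows from \eqref{eq:H1}, since $4\eps_j^2r_j^{-2}+\mu_j>0$. For $Q>0$, positivity on $Y$ follows from \eqref{eq:H2} and Theorem~\ref{thm:gap}. For $Q=0$, Proposition~\ref{pro:hill}.3 gives $\eps_j\ell_j=\sigma_{0j}<\pi$. Then $B_j(u)=\int_0^{\ell_j}(\dot u^2-4\eps_j^2u^2)\,ds$ is positive definite on the functions with zero mean in $s$, by Wirtinger's inequality. The last assertion follows from Lemma~\ref{lem:index}.
\end{proof}

\subsection{Prescribed perveance and emittances: continuation}\label{sec3.2}

Let $G_j$ be the Green function of $\kappa_j$, and let $f_j(r)$ be the right-hand side of \eqref{eq:kv}. Matched solutions are the positive continuous $T$-periodic solutions of
\begin{equation}\label{eq:fixed}
r_j(t)-\int_0^TG_j(t,\tau)f_j(r(\tau))\,d\tau=0,\qquad t\in[0,T],\quad j=1,2 .
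\end{equation}
As in \cite{ChToZh07,To03}, positivity of the kernels yields a priori bounds.

\begin{Lemma}\label{lem:bounds}
The matched solutions with parameters in a compact subset of $\mathcal P$ are uniformly bounded, and their components are uniformly bounded away from zero.
\end{Lemma}

\begin{proof}
Choose $g>0$ with $g\le G_j\le 1/g$, and put $m_j=\int f_j(r)>0$. Then
\begin{equation}\label{eq:harnack}
g\,m_j\le r_j\le m_j/g .
\end{equation}
Inserting these bounds in the definition of $m_j$, we find a constant $C$, depending only on the lattice, such that
\[
C^{-1}m_j\le\frac{\eps_j^2}{m_j^3}+\frac{Q}{m_1+m_2}\le Cm_j .
\]
The first inequality bounds $m_1$ and $m_2$ from above. The second one then bounds $m_j$ from below by a positive multiple of $\eps_j^2+Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmain}, case (0)]
The left-hand side of \eqref{eq:fixed} depends smoothly on $r$, in the uniform norm, and on $(Q,\eps_1^2,\eps_2^2)$. Its differential in $r$ is a compact perturbation of the identity. At a solution with parameters in $\mathcal P$ it is injective by Proposition~\ref{pro:morse}, hence invertible, so the implicit function theorem applies.

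By Lemma~\ref{lem:bounds}, equation \eqref{eq:kv} and the Ascoli--Arzel\`a theorem, the solutions with parameters in a compact subset of $\mathcal P$ form a compact set. Consequently, the number of matched solutions is finite and locally constant on $\mathcal P$. For $Q=0$ it equals one, by Proposition~\ref{pro:hill}.3. Since $\mathcal P$ is connected, it equals one everywhere.
\end{proof}

\noindent
The proof also shows that the matched solution depends smoothly on $(Q,\eps_1^2,\eps_2^2)$.

\begin{Remark}\label{rem:nonunique}
For every $\sigma_0\in(\pi,2\pi)$, uniqueness can fail with $\sigma_{01}=\sigma_{02}=\sigma_0$. Take $\kappa_j\equiv\omega^2$ with $\omega T=\sigma_0$, and $\eps_j=1$. There is a constant solution $r_1=r_2=R(Q)$, where $\omega^2=R^{-4}+QR^{-2}$. The frequencies of its linearization are
\[
\omega_-=\sqrt{\omega^2+3R^{-4}},\qquad \omega_+=\sqrt{2\omega^2+2R^{-4}} .
\]
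As $Q$ runs from $0$ to $+\infty$, the frequency $\omega_-$ decreases from $2\omega$ to $\omega$ with nonzero derivative. So it crosses $2\pi/T$ transversally at some $Q>0$, and there $2\pi/T<\omega_+<4\pi/T$. The theorem on bifurcation from a simple eigenvalue \cite{CrRa71}, applied in the space of even $T$-periodic functions, gives a branch of nonconstant matched solutions.
\end{Remark}

\subsection{Prescribed phase advances}\label{sec3.3}

By case (0), the quantities \eqref{eq:sigma} are functions $\sigma_j(Q,\eps)$ on $\mathcal P$, where $\eps=(\eps_1,\eps_2)$. We have $\sigma_j(0,\eps)=\sigma_{0j}$. Since \eqref{eq:kv} is invariant under $(r,Q,\eps)\mapsto(cr,c^2Q,c^2\eps)$ for $c>0$, we also have
\begin{equation}\label{eq:scale}
\sigma_j(Q,\eps)=\sigma_j(1,\eps/Q),\qquad Q>0 .
\end{equation}
Let $Q>0$, let $\delta$ denote a directional derivative with respect to the parameters, and put $u_j=\delta r_j/r_j$. Differentiating $I'(r)=0$ and \eqref{eq:sigma}, we obtain
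\begin{equation}\label{eq:var}
H(u,v)=-\sum_j\Bigl(2\eps_j\,\delta\eps_j\int r_j^{-2}v_j+\frac{\delta Q}{Q}\int\mu_jv_j\Bigr),\qquad v\in(H^1_T)^2,
\end{equation}
and
\begin{equation}\label{eq:varsigma}
\delta\sigma_j=\ell_j\,\delta\eps_j-2\eps_j\int r_j^{-2}u_j .
\end{equation}

\begin{Lemma}\label{lem:depression}
If $Q>0$ and $\eps_j>0$, then $0<\sigma_{0j}-\sigma_j\le 2QT/\eps_j$.
\end{Lemma}

\begin{proof}
We drop the index $j$. A nontrivial solution $y$ of \eqref{eq:bare} has $N\sigma_0/\pi+O(1)$ zeros in $[0,N\ell]$. Sturm's comparison theorem gives $\sigma_0\ge\ell\sqrt{\eps^2+\min V}>\eps\ell=\sigma$. The Pr\"ufer angle defined by $\tan\vartheta=\eps y/\dot y$ satisfies $\dot\vartheta=\eps+\eps^{-1}V\sin^2\vartheta$. Hence
\[
\sigma_0\le\eps\ell+\frac1\eps\int_0^\ell V\,ds=\sigma+\frac1\eps\int\mu\le\sigma+\frac{2QT}{\eps}. \qedhere
\]
\end{proof}

\begin{Proposition}\label{pro:case1}
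For fixed $Q>0$, the map $\eps\mapsto(\sigma_1,\sigma_2)$ is a bijection from $[0,+\infty)^2$ onto $[0,\sigma_{01})\times[0,\sigma_{02})$.
\end{Proposition}

\begin{proof}
The matched solution depends smoothly on $\eps_1^2,\eps_2^2$. Thus \eqref{eq:sigma} defines a smooth map on all of $\RR^2$, with $\sigma_j$ odd in $\eps_j$ and of the same sign as $\eps_j$. By Lemma~\ref{lem:depression}, this is a proper map into the open rectangle $(-\sigma_{01},\sigma_{01})\times(-\sigma_{02},\sigma_{02})$. It suffices to prove that its differential is injective. The map is then a covering of a simply connected set, hence a diffeomorphism.

Suppose that $\delta Q=0$ and $\delta\sigma_1=\delta\sigma_2=0$. By \eqref{eq:varsigma}, $\delta\eps_j=2\eps_j\ell_j^{-1}\int r_j^{-2}u_j$. So \eqref{eq:var} says that $u$ belongs to the kernel of
\[
\widetilde H(v)=H(v)+\sum_j\frac{4\eps_j^2}{\ell_j}\Bigl(\int r_j^{-2}v_j\Bigr)^2 .
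\]
This form is positive definite on $Y$, because $\widetilde H\ge H$. On constant pairs, \eqref{eq:H1} gives $\widetilde H(v)\le-\sum_jv_j^2\int\mu_j$, so it is negative definite there. By Lemma~\ref{lem:index}, $u=0$, and therefore $\delta\eps=0$.
\end{proof}

\noindent
In case (2) the two planes play different roles. Here we also need the pointwise bounds in Theorem~\ref{thm:gap}.

\begin{Proposition}\label{pro:case2}
For fixed $\eps_1,\eps_2>0$ and $j=1,2$, the function $Q\mapsto\sigma_j$ is a decreasing bijection from $[0,+\infty)$ onto $(0,\sigma_{0j}]$.
\end{Proposition}

\begin{proof}
We may take $j=1$. The function is continuous, equals $\sigma_{01}$ at $Q=0$, and tends to $\sigma_1(1,0)=0$ as $Q\to+\infty$, by \eqref{eq:scale}. It remains to show that its derivative does not vanish for $Q>0$.

Take $\delta Q=Q$ and $\delta\eps=0$, and suppose that $\delta\sigma_1=0$, that is,
\begin{equation}\label{eq:zero}
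\int r_1^{-2}u_1=0 .
\end{equation}
Put $f=u_2-u_1$. By \eqref{eq:H2} and \eqref{eq:var}, for all $v\in H^1_T$,
\begin{equation}\label{eq:two}
B_1(u_1,v)=\int(\gamma f-\mu_1)v,\qquad B_2(u_2,v)=-\int(\gamma f+\mu_2)v .
\end{equation}
Let $X_j$ be the function given by Theorem~\ref{thm:gap}.2 for $B_j$. By Theorem~\ref{thm:gap}.1, inequality \eqref{eq:rcs} applies to both $B_1$ and $B_2$.

We have $B_1(X_1)=-\int r_1^{-2}X_1<0$, and $B_1(u_1,X_1)=0$ by \eqref{eq:zero}. Hence
\begin{equation}\label{eq:est1}
B_1(u_1)\ge0 .
\end{equation}
Next, set $h=\frac12-2\eps_2^2X_2$ and $z=u_2-h$. Then $|h|\le\frac12$ and $B_2(h,v)=-\int\mu_2v$, so that $B_2(z,v)=-\int\gamma fv$ for all $v$. Since $-B_2(1)\ge2\int\mu_2\ge2\int\gamma$, inequality \eqref{eq:rcs} with $e=1$ gives
\begin{equation}\label{eq:est2}
B_2(z)\ge-\frac{\bigl(\int\gamma f\bigr)^2}{2\int\gamma}\ge-\frac12\int\gamma f^2 .
\end{equation}

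On the other hand, the first identity in \eqref{eq:two} with $v=1$, together with \eqref{eq:zero}, reads $-2\int\mu_1u_1=\int(\gamma f-\mu_1)$. As $u_1-z=h-f$, we obtain
\begin{align*}
B_1(u_1)+B_2(z)&=\int\gamma f\,(u_1-z)-\int\mu_1u_1\\
&=-\int\gamma f^2+\int\gamma f\Bigl(h+\frac12\Bigr)-\frac12\int\mu_1\\
&\le-\frac12\int\gamma f^2-\frac12\int(\mu_1-\gamma),
\end{align*}
where we used $f(h+\frac12)\le|f|\le\frac12(f^2+1)$. Since $\gamma<\mu_1$, this contradicts the sum of \eqref{eq:est1} and \eqref{eq:est2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmain}, cases (1)--(3)]
Cases (1) and (2) follow from case (0) and Propositions~\ref{pro:case1} and~\ref{pro:case2}. In case (3), the conditions $0<\sigma_j<\sigma_{0j}$ force $Q>0$. By \eqref{eq:scale} and Proposition~\ref{pro:case1}, the given phase advances are attained for exactly one vector $\eps/Q$, and its components are positive. One emittance then determines $Q$ and the other emittance.
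\end{proof}

\section{The linearized problem: stable solutions}\label{sec4}

We prove the stability assertion of Theorem~\ref{thmain2} in Section~\ref{sec4.1} and treat bunched beams in Section~\ref{sec4.2}. The examples showing that both thresholds are optimal are constructed in Section~\ref{sec4.3}.

\subsection{The ninety degree rule}\label{sec4.1}

The next criterion belongs to Krein's theory of the central stability zone (see \cite{YaSt75}). We include its short proof.

\begin{Lemma}\label{lem:krein}
Let $M(t)$ be a bounded measurable $T$-periodic real symmetric $d\times d$ matrix. Suppose that the form $\int(|\xi'|^2-\langle M\xi,\xi\rangle)$ is negative definite on a $d$-dimensional space of $T$-periodic functions, and positive definite on the functions with $\xi(t+T)=-\xi(t)$. Then all solutions of $\xi''+M\xi=0$ are bounded.
\end{Lemma}

\begin{proof}
Let $\Lambda_1(\theta)\le\Lambda_2(\theta)\le\cdots$ be the eigenvalues, repeated according to multiplicity, of $-d^2/dt^2-M$ under the condition $\xi(t+T)=e^{i\theta}\xi(t)$. They are continuous in $\theta$, as one sees by writing $\xi=e^{i\theta t/T}\eta$ in the min-max formula. For $k=1,\dots,d$ we have $\Lambda_k(0)<0<\Lambda_k(\pi)$, so $\Lambda_k(\theta_k)=0$ for some $\theta_k\in(0,\pi)$.

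If a value occurs $n$ times among $\theta_1,\dots,\theta_d$, the corresponding kernel has dimension at least $n$. We thus obtain $d$ independent Floquet solutions with multipliers $e^{i\theta_k}$ on the open upper half of the unit circle. Their complex conjugates have multipliers on the lower half. Together they form a basis of $2d$ bounded solutions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmain2}, first assertion]
The linearization of \eqref{eq:kv} has the form $\xi''+M\xi=0$, and the associated quadratic form is $I''(r)$. The first hypothesis of Lemma~\ref{lem:krein} holds by Proposition~\ref{pro:morse}.

To check the second one, regard $\kappa_j$ as a $2T$-periodic coefficient. Its phase advance is then $2\sigma_{0j}\le\pi$. Since $Q>0$, the function $r_j$ satisfies Assumption~\ref{ass:r} with period $2T$. If $u_j(t+T)=-u_j(t)$, then
\[
\int_0^{2T}(4\eps_j^2r_j^{-2}+2\mu_j)\,u_j\,dt=0,
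\]
because the weight is $T$-periodic. By Theorem~\ref{thm:gap}.1, the integral defining $B_j(u_j)$, taken over $[0,2T]$, is positive unless $u_j=0$. It is twice the integral over $[0,T]$. Finally, \eqref{eq:H2} also holds for antiperiodic functions, by \eqref{eq:jacobi}. So the second variation is positive definite on them, and Lemma~\ref{lem:krein} applies.
\end{proof}

\begin{Remark}
The inequalities $\Lambda_d(0)<0<\Lambda_1(\pi)$ persist under small symmetric $T$-periodic perturbations of $M$ in $L^\infty$. Hence so does the stability just proved, even when $\sigma_{0j}=\pi/2$.
\end{Remark}

\subsection{Bunched beams}\label{sec4.2}

In suitable units, the semi-axes of a uniformly charged ellipsoidal bunch satisfy (see \cite{Qi18,Sa71})
\begin{equation}\label{eq:bunch}
r_j''+\kappa_j(t)\,r_j=\frac{\eps_j^2}{r_j^3}+Q\,\Phi_j(r),\qquad r_j>0,\quad j=1,2,3,
\end{equation}
where subscripts on $\Phi$ denote partial derivatives and
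\[
\Phi(r)=-\int_0^{\infty}\prod_{k=1}^3(r_k^2+\lambda)^{-1/2}\,d\lambda .
\]
The function $\Phi$ is homogeneous of degree $-1$, and $\Phi_{jk}<0$ for $j\ne k$. Rescaling $\lambda$ by $r_j^2$, we find
\begin{equation}\label{eq:force}
0<\Phi_j(r)=\int_0^\infty(1+\lambda)^{-3/2}\prod_{k\ne j}(r_k^2+\lambda r_j^2)^{-1/2}\,d\lambda\le\frac{2}{3\min_kr_k^2},
\end{equation}
with equality on the right when $r_1=r_2=r_3$.

\begin{Theorem}\label{thm:bunch}
If $0<\sigma_{0j}\le\arccos(1/3)$ for $j=1,2,3$, then for all positive $Q,\eps_1,\eps_2,\eps_3$ system \eqref{eq:bunch} has exactly one matched solution, and it is linearly stable. For every $\sigma_0\in(\arccos(1/3),\pi)$, there are a smooth lattice with all $\sigma_{0j}=\sigma_0$ and positive $Q,\eps_1,\eps_2,\eps_3$ for which \eqref{eq:bunch} has an exponentially unstable matched solution.
\end{Theorem}

\begin{proof}[Proof of the first assertion]
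The Lagrangian is the analogue of \eqref{eq:lag}, with $Q\Phi$ in place of the logarithmic term. Let $r$ be a matched solution with $Q>0$. Each $r_j$ satisfies Assumption~\ref{ass:r} with $\mu_j=Qr_j\Phi_j(r)$. For periodic or antiperiodic $\xi_j=r_ju_j$, the second variation is
\[
H(u)=\sum_j\int\bigl(r_j^2u_j'^2-4\eps_j^2r_j^{-2}u_j^2\bigr)+Q\int A(r,u),
\]
where
\[
A(r,u)=\sum_{j,k}\Phi_{jk}r_jr_ku_ju_k-\sum_jr_j\Phi_ju_j^2 .
\]

Write $\Phi(r)=\Psi(r_1^2,r_2^2,r_3^2)$. Then $A(r,u)=4\sum_{j,k}\Psi_{jk}r_j^2r_k^2u_ju_k$. The Hessian of $\Psi$ is negative definite, because the logarithm of $y\mapsto\prod_k(y_k+\lambda)^{-1/2}$ has positive definite Hessian. Thus $H$ is negative definite on the constant triples.

Euler's identity $\sum_k\Phi_{jk}r_k=-2\Phi_j$ gives
\[
A(r,u)=-3\sum_jr_j\Phi_ju_j^2-\sum_{j<k}\Phi_{jk}r_jr_k(u_j-u_k)^2 ,
\]
and consequently
\[
H(u)\ge\sum_j\int\bigl(r_j^2u_j'^2-(4\eps_j^2r_j^{-2}+3\mu_j)u_j^2\bigr).
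\]
The integrands are $T$-periodic, so each integral can be taken over any interval of length $T$. By Theorem~\ref{thm:gap3}, $H(u)>0$ whenever $u\ne0$ and each $u_j$ has a zero. This applies to all nonzero antiperiodic $u$, so $r$ is linearly stable by Lemma~\ref{lem:krein}. It also applies to nonzero periodic $u$ with $u(0)=0$, so $r$ is nondegenerate by Lemma~\ref{lem:index}. For $Q=0$, nondegeneracy follows as in Proposition~\ref{pro:morse}.

It remains to count the solutions. Fix the emittances and let $Q\ge0$ range in a bounded interval. Estimate \eqref{eq:harnack} still holds, with $m_j$ the integral of the right-hand side of \eqref{eq:bunch}. It gives $m_j\ge T\eps_j^2g^3m_j^{-3}$, so all the $r_j$ are bounded away from zero. By \eqref{eq:force}, the $m_j$, and hence the $r_j$, are then bounded above. The continuation argument of Section~\ref{sec3.2} shows that there is exactly one matched solution.
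\end{proof}

\subsection{Optimality of the thresholds}\label{sec4.3}

We prove the second assertions of Theorems~\ref{thmain2} and~\ref{thm:bunch} together. Let $d=2$ for \eqref{eq:kv} and $d=3$ for \eqref{eq:bunch}. In both cases, the hypothesis on $\sigma_0$ means that
\[
k_0:=2-2\cos\sigma_0\in(4/d,\,4).
\]
Take $Q=d/2$, equal coefficients $\kappa_j=\kappa$ and equal emittances $\eps_j=\eps$. The solutions with all components equal to a function $r$ are described by
\begin{equation}\label{eq:round}
r''+\kappa r=\eps^2r^{-3}+r^{1-d}.
\end{equation}

We choose the solution first and the lattice afterwards. Given $\eps>0$ and a smooth positive $1$-periodic function $V(s)$, put
\[
r=V^{1/(4-d)},\qquad t=\int_0^sr^2\,ds,\qquad T=\int_0^1r^2\,ds,
\]
and define $\kappa(t)$ by \eqref{eq:round}. This is a smooth $T$-periodic lattice, and $r$ is a matched solution. By \eqref{eq:jacobi0}, the Hill equation $x''+\kappa x=0$ and the linearization of \eqref{eq:round} at $r$ become, respectively,
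\begin{equation}\label{eq:pair}
\ddot u+(\eps^2+V)u=0,\qquad \ddot u+(4\eps^2+d\,V)u=0 .
\end{equation}
The change of variables is periodic, so it preserves Floquet multipliers. It also preserves zeros.

Now let $\eps=1/n$ and $V=k\chi_n$, where the $\chi_n$ are smooth, positive and $1$-periodic, have integral one over $[0,1]$, and converge weakly there to the Dirac mass at $1/2$. Passing to the limit in the integral form of \eqref{eq:pair}, we see that the two monodromy traces converge to $2-k$ and $2-dk$, locally uniformly in $k$. By the intermediate value theorem, for large $n$ there are $k_n\to k_0$ for which the first trace equals $2\cos\sigma_0$.

For large $n$ we also have $\int_0^1(\eps^2+V)\,ds=n^{-2}+k_n<4$. Lyapunov's inequality (see \cite{MaWi66}) then shows that consecutive zeros of a nontrivial solution of the first equation are more than one period apart. So the phase advance of $\kappa$ is at most $\pi$, and hence equals $\sigma_0$. The second trace tends to $2-dk_0<-2$. For large $n$, the matched solution therefore has a real multiplier smaller than $-1$. \qed

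\section{Appendix: proof of the spectral inequalities}

We work under Assumption~\ref{ass:r}, in the variable $s$ of \eqref{eq:s}. Integrals are now taken with respect to $s$ over an interval of length $\ell$, which we may translate to $[0,\ell]$. Set
\[
b(\rho)=\int\bigl(|\dot\rho|^2-(\eps^2+V)|\rho|^2\bigr),\qquad\rho\in H^1(0,\ell;\CC).
\]
Proposition~\ref{pro:hill}.1 and \eqref{eq:jacobi} give
\begin{equation}\label{eq:twist}
b(\rho)\ge0\quad\text{if }\rho(\ell)=e^{i\theta}\rho(0)\text{ with }\sigma_0\le|\theta|\le\pi .
\end{equation}
In particular, placing the origin at a zero,
\begin{equation}\label{eq:dir}
b(\rho)\ge0\quad\text{for every }\rho\in H^1_\ell\text{ which vanishes at some point.}
\end{equation}

\subsection*{Proof of Theorem~\ref{thm:gap}}

Let $P=4\eps^2+2V>0$, so that $B(u)=\int(\dot u^2-Pu^2)$. The idea is to follow the periodic solution of a forced equation, and to show that it can never touch zero.

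\begin{Lemma}\label{lem:touch}
Let $0<\lambda\le1$, and let $X\ge0$ be an $\ell$-periodic solution of
\begin{equation}\label{eq:X}
\ddot X+\lambda PX=1 .
\end{equation}
Then $X>0$ and $\dot X^2+4\lambda\eps^2X^2\le2X$ everywhere.
\end{Lemma}

\begin{proof}
The solution is of class $C^2$. The function $E=\dot X^2+4\lambda\eps^2X^2-2X$ satisfies
\begin{equation}\label{eq:E}
\dot E=-4\lambda VX\dot X .
\end{equation}
We first show that $E\le0$. At a point where $\dot X=0$ and $\ddot X\ge0$, equation \eqref{eq:X} gives $4\lambda\eps^2X\le1$, and so $E\le0$ there. If $\dot X(s)>0$, let $s_0<s$ be the last zero of $\dot X$ before $s$. Then $\ddot X(s_0)\ge0$, and \eqref{eq:E} gives $E(s)\le E(s_0)\le0$. If $\dot X(s)<0$, the same argument applies with the first zero of $\dot X$ after $s$. The remaining points, where $\dot X=0$ and $\ddot X<0$, are limits of points where $\dot X\ne0$. Thus $E\le0$ everywhere.

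It follows that the functions $\sqrt{X+\eta}$, $\eta>0$, are $1$-Lipschitz, and hence so is $\rho=\sqrt X$. Moreover,
\begin{equation}\label{eq:rho}
\dot\rho^2\le\tfrac12-\lambda\eps^2X\qquad\text{a.e.}
\end{equation}
Indeed, where $X>0$ this is the inequality $E\le0$, while $\dot\rho=0$ a.e. on $\{X=0\}$.

Suppose that $X$ has a zero. Since $X\not\equiv0$, it is not constant, and by \eqref{eq:E} neither is $E$. So $E<0$ on some interval. On it $X>0$, and \eqref{eq:rho} is strict. Integration of \eqref{eq:X} gives $\ell=\lambda\int(4\eps^2+2V)X$. Therefore
\[
\int\dot\rho^2<\frac\ell2-\lambda\eps^2\int X=\lambda\int(\eps^2+V)\rho^2\le\int(\eps^2+V)\rho^2,
\]
which contradicts \eqref{eq:dir}.
\end{proof}

\noindent
Let $\lambda_1$ be the smallest positive eigenvalue of the $\ell$-periodic problem $-\ddot u=\lambda Pu$. Thus
\begin{equation}\label{eq:lambda1}
\int\dot u^2\ge\lambda_1\int Pu^2\qquad\text{if }u\in H^1_\ell\text{ and }\int Pu=0 .
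\end{equation}
For $\lambda$ in the interval $J=(0,1]\cap(0,\lambda_1)$, equation \eqref{eq:X} has a unique $\ell$-periodic solution $X_\lambda$. It depends continuously on $\lambda$ in the uniform norm.

\medskip\noindent
\emph{Step 1: $X_\lambda>0$ for all $\lambda\in J$.} Write $X_\lambda=c/\lambda+y$, where $c=\ell/\int P$. Then $\ddot y+\lambda Py=1-cP$ and $\int Py=0$. In particular $y$ has a zero, so $\|y\|_\infty\le\ell^{1/2}\|\dot y\|_2$. Multiplying the equation by $y$ and using \eqref{eq:lambda1}, we obtain
\[
(1-\lambda/\lambda_1)\|\dot y\|_2^2\le2\ell\,\|y\|_\infty\le2\ell^{3/2}\|\dot y\|_2 .
\]
Hence $y$ stays bounded as $\lambda\to0^+$, and $X_\lambda>0$ for small $\lambda$. The set of $\lambda\in J$ for which $X_\lambda>0$ is open in $J$, and it is closed in $J$ by Lemma~\ref{lem:touch}. It is therefore all of $J$.

\medskip\noindent
\emph{Step 2: $\lambda_1>1$.} Suppose that $\lambda_1\le1$, and let $\lambda\to\lambda_1^-$. From $\lambda\int PX_\lambda=\ell$ we get $\min X_\lambda\le c/\lambda$, and $\sqrt{X_\lambda}$ is $1$-Lipschitz by Lemma~\ref{lem:touch}. So $X_\lambda$ stays uniformly bounded, and by \eqref{eq:X} it stays bounded in $C^2$. Along a sequence, it converges to a nonnegative periodic solution $X_*$ of \eqref{eq:X} with $\lambda=\lambda_1$.

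Let $\varphi$ be an eigenfunction for $\lambda_1$. It changes sign, because $\int P\varphi=0$. Hence there is a largest $\tau\ge0$ such that $X_*+\tau\varphi\ge0$. The function $X_*+\tau\varphi$ is a nonnegative periodic solution of the same equation, and it has a zero. This contradicts Lemma~\ref{lem:touch}.

\medskip\noindent
Since $B(u,1)=-\int Pu$, Step 2 and \eqref{eq:lambda1} prove the first assertion of the theorem. For the second one, note that $1\in J$ and take $X=X_\lambda$ with $\lambda=1$. It is positive by Step 1, and Lemma~\ref{lem:touch} gives $2\eps^2X\le1$. Finally, $B(X,v)=-\int v\,ds=-\int_0^Tr^{-2}v\,dt$. \qed

\subsection*{Proof of Theorem~\ref{thm:gap3}}

We must show that $\int(\dot u^2-(4\eps^2+3V)u^2)>0$ for every nonzero real $u\in H^1_0(0,\ell)$. We build from $u$ a test function for \eqref{eq:twist}. The subtraction of an extreme value below parallels the use of Bonnesen's inequality in \cite{BLYZ12}.

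On $H^1(0,\ell;\CC)$ consider the real quadratic form
\begin{align*}
R(Z)&=\int\bigl(|\dot Z+i\eps Z|^2-(\eps^2+V)|Z|^2\bigr)\\
&=\int\bigl(|\dot Z|^2+2\eps\operatorname{Im}(\overline Z\dot Z)-V|Z|^2\bigr).
\end{align*}
The diamagnetic inequality $\bigl|\frac{d}{ds}|Z|\bigr|\le|\dot Z+i\eps Z|$ gives $b(|Z|)\le R(Z)$.

Let $v$ be the primitive of $-2\eps u$ with $v(0)=-v(\ell)$, and put $a=v(0)$ and $U=u+iv$. Since $u$ vanishes at the endpoints, $\int(u\dot v-v\dot u)=2\int u\dot v$. Thus
\[
R(U)=\int\bigl(\dot u^2-4\eps^2u^2-V|U|^2\bigr).
\]
Let $s_0\in(0,\ell)$ be a maximum point of $|u|$, let $p=U(s_0)$, and define
\[
\rho=|U+2p|+i\sqrt2\,\operatorname{sgn}(s-s_0)\,|U-p| .
\]
This function belongs to $H^1(0,\ell;\CC)$, because $U-p$ vanishes at $s_0$. The mixed terms cancel in the following expansion:
\begin{align*}
b(\rho)&\le R(U+2p)+2R(U-p)=3R(U)+6R(p)\\
&=3\int\bigl(\dot u^2-4\eps^2u^2-V(|U|^2+2|p|^2)\bigr)
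<3\int\bigl(\dot u^2-(4\eps^2+3V)u^2\bigr).
\end{align*}
The last step uses $|U|\ge|u|$ and $|p|\ge\max|u|$. It is strict because $V>0$ and $|u|<|p|$ near the endpoints.

It remains to check that $b(\rho)\ge0$. We have $|\rho|^2=3|U|^2+6|p|^2$, with $U(0)=ia$ and $U(\ell)=-ia$. Hence $|\rho(0)|^2=|\rho(\ell)|^2=3(a^2+2|p|^2)>0$, and $\rho(\ell)=e^{i\theta}\rho(0)$ for some $\theta\in[-\pi,\pi]$. By the triangle inequality,
\[
\operatorname{Re}\bigl(\rho(\ell)\overline{\rho(0)}\bigr)=|4p^2+a^2|-2|p^2+a^2|\le|2p^2-a^2|\le a^2+2|p|^2 .
\]
Thus $\cos\theta\le1/3$, that is, $|\theta|\ge\arccos(1/3)\ge\sigma_0$. Now \eqref{eq:twist} gives $b(\rho)\ge0$. \qed

\begin{thebibliography}{99}

\bibitem{BLYZ12}
K.J. B\"or\"oczky, E. Lutwak, D. Yang \& G. Zhang, The log-Brunn--Minkowski inequality, \textit{Adv. Math.} \textbf{231} (2012), 1974--1997.

\bibitem{BoSo06}
M. Bostan \& E. Sonnendr\"ucker, Periodic solutions for nonlinear elliptic equations. Application to charged particle beam focusing systems, \textit{M2AN Math. Model. Numer. Anal.} \textbf{40} (2006), 1023--1052.

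\bibitem{ChToZh07}
J. Chu, P.J. Torres \& M. Zhang, Periodic solutions of second order non-autonomous singular dynamical systems, \textit{J. Differential Equations} \textbf{239} (2007), 196--212.

\bibitem{ChChQi19}
M. Chung, Y. Cheon \& H. Qin, Linear beam stability in periodic focusing systems: Krein signature and band structure, arXiv:1909.08807.

\bibitem{CoSn58}
E.D. Courant \& H.S. Snyder, Theory of the alternating-gradient synchrotron, \textit{Ann. Physics} \textbf{3} (1958), 1--48.

\bibitem{CrRa71}
M.G. Crandall \& P.H. Rabinowitz, Bifurcation from simple eigenvalues, \textit{J. Funct. Anal.} \textbf{8} (1971), 321--340.

\bibitem{DaQi01}
R.C. Davidson \& H. Qin, Physics of intense charged particle beams in high energy accelerators, Imperial College Press and World Scientific, 2001.

\bibitem{GaZa14}
M. Garrione \& M. Zamora, Periodic solutions of the Brillouin electron beam focusing equation, \textit{Commun. Pure Appl. Anal.} \textbf{13} (2014), 961--975.

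\bibitem{HoBo17}
I. Hofmann \& O. Boine-Frankenheim, Revisiting the longitudinal $90^\circ$ limit in high intensity linear accelerators, \textit{Phys. Rev. Lett.} \textbf{118} (2017), 114803.

\bibitem{HoLaSmHa83}
I. Hofmann, L.J. Laslett, L. Smith \& I. Haber, Stability of the Kapchinskij--Vladimirskij (K-V) distribution in long periodic transport systems, \textit{Part. Accel.} \textbf{13} (1983), 145--178.

\bibitem{KaVl59}
I.M. Kapchinskij \& V.V. Vladimirskij, Limitations of proton beam current in a strong focusing linear accelerator associated with the beam space charge, in: \textit{Proceedings of the International Conference on High Energy Accelerators}, CERN, Geneva, 1959, 274--288.

\bibitem{KoMi22}
A.V. Kolesnikov \& E. Milman, Local $L^p$-Brunn--Minkowski inequalities for $p<1$, \textit{Mem. Amer. Math. Soc.} \textbf{277} (2022), no. 1360.

\bibitem{LuBu04}
S.M. Lund \& B. Bukh, Stability properties of the transverse envelope equations describing intense ion beam transport, \textit{Phys. Rev. ST Accel. Beams} \textbf{7} (2004), 024801.

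\bibitem{LuChLe06}
S.M. Lund, S.H. Chilton \& E.P. Lee, Efficient computation of matched solutions of the Kapchinskij--Vladimirskij envelope equations for periodic focusing lattices, \textit{Phys. Rev. ST Accel. Beams} \textbf{9} (2006), 064201; arXiv:physics/0602150.

\bibitem{MaWi66}
W. Magnus \& S. Winkler, Hill's equation, Interscience, New York, 1966.

\bibitem{Qi18}
J. Qiang, Three-dimensional envelope instability in periodic focusing channels, \textit{Phys. Rev. Accel. Beams} \textbf{21} (2018), 034201; arXiv:1801.06783.

\bibitem{Re08}
M. Reiser, Theory and design of charged particle beams, second edition, Wiley-VCH, Weinheim, 2008.

\bibitem{Sa71}
F.J. Sacherer, RMS envelope equations with space charge, \textit{IEEE Trans. Nucl. Sci.} \textbf{18} (1971), 1105--1107.

\bibitem{StRe84}
J. Struckmeier \& M. Reiser, Theoretical studies of envelope oscillations and instabilities of mismatched intense charged-particle beams in periodic focusing channels, \textit{Part. Accel.} \textbf{14} (1984), 227--260; arXiv:2401.12171.

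\bibitem{To00}
P.J. Torres, Existence and uniqueness of elliptic periodic solutions of the Brillouin electron beam focusing system, \textit{Math. Methods Appl. Sci.} \textbf{23} (2000), 1139--1143.

\bibitem{To03}
P.J. Torres, Existence of one-signed periodic solutions of some second-order differential equations via a Krasnoselskii fixed point theorem, \textit{J. Differential Equations} \textbf{190} (2003), 643--662.

\bibitem{To15}
P.J. Torres, Mathematical models with singularities. A zoo of singular creatures, Atlantis Press, Paris, 2015.

\bibitem{YaSt75}
V.A. Yakubovich \& V.M. Starzhinskii, Linear differential equations with periodic coefficients, Wiley, New York, 1975.

\end{thebibliography}
\end{document}
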